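\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ls}{\mathscr L}
\newcommand{\V}{\mathscr V}
\newcommand{\Scr}{\mathscr S}
\newcommand{\Pol}{\mathscr P}
\newcommand{\Z}{\mathscr Z}
\newcommand{\Bg}{\mathcal B}

\title[Boundary Schauder estimates]{A short proof of the higher order boundary Schauder estimates in Carnot groups}
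\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee, Garofalo and Munive extended Jerison's boundary Schauder theory from the Heisenberg group to all Carnot groups, by proving $\Gamma^{k,\alpha}$ estimates, $k\ge2$, near a non-characteristic $C^{k,\alpha}$ boundary. We give a shorter proof of their theorem. The algebraic correction of the approximating polynomials, which is the core of their argument, turns out to be unnecessary, because the errors that it removes are summable. The boundary regularity theorem of Kohn and Nirenberg is not needed either. The only regularity result that we quote is the interior Schauder estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Schauder estimates express the principle that a solution of a second order elliptic equation has two more H\"older continuous derivatives than its right-hand side. For the operators of H\"ormander \cite{H} this principle survives in the interior, provided that derivatives and distances are measured along the underlying vector fields. Since the work of Rothschild and Stein \cite{RS}, Carnot groups have served as the local models for such operators. This note concerns the corresponding estimates at the boundary.

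For smooth data, regularity up to a non-characteristic boundary goes back to Kohn and Nirenberg \cite{KN}. In the Heisenberg group, Jerison obtained Schauder estimates at non-characteristic points, and showed that they can fail at characteristic ones \cite{Je}. Baldi, Citti and Cupini \cite{BCC} proved $\Gamma^{2,\alpha}$ estimates in Carnot groups under a rank condition on the boundary, and Citti, Giovannardi and Sire \cite{CGS} treated groups of Heisenberg type by layer potentials. The general case is due to Banerjee, Garofalo and Munive, who established $\Gamma^{1,\alpha}$ estimates in \cite{BGM1}, and $\Gamma^{k,\alpha}$ estimates for all $k\ge2$ in \cite{BGM2}. Our purpose is to simplify the proof of the latter result.

The statement requires some notation, which is explained in Sections \ref{S:prel} and \ref{S:back}. Let $\G$ be a Carnot group with horizontal vector fields $X_1,\dots,X_m$, and let $\Bg(p,s)$ denote its gauge balls. For a bounded open set $\Om\subset\G$ and a point $p_0\in\pa\Om$, put
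\[
\V_s=\Om\cap\Bg(p_0,s),\qquad \Scr_s=\pa\Om\cap\Bg(p_0,s),
\]
and introduce the scale invariant norms
\[
\|g\|^*_{j,\alpha;s}=\sum_{|I|\le j}s^{|I|}\|X^Ig\|_{L^\infty(\V_s)}+s^{j+\alpha}\sum_{|I|=j}[X^Ig]_{\alpha;\V_s}.
\]
Throughout, $\A=[a_{ij}]$ is a real symmetric matrix-valued function, and
\begin{equation}\label{ell}
\Ls=\sum_{i,j=1}^m a_{ij}X_iX_j,\qquad \lambda\mathbb I_m\le\A\le\lambda^{-1}\mathbb I_m,\qquad\lambda>0.
\end{equation}

\begin{theorem}[Banerjee, Garofalo and Munive]\label{main}
Let $k\ge2$ be an integer and $0<\alpha<1$. Let $\Scr_s$ be non-characteristic and of class $C^{k,\alpha}$, let $a_{ij},f\in\Gamma^{k-2,\alpha}(\overline{\V_s})$, and let $\phi\in\Gamma^{k,\alpha}(\overline{\V_s})$. If $u\in\Gamma^2(\V_s)\cap C(\overline{\V_s})$ solves
\begin{equation}\label{dp}
\Ls u=f\ \text{ in }\V_s,\qquad u=\phi\ \text{ on }\Scr_s,
\end{equation}
then $u\in\Gamma^{k,\alpha}(\overline{\V_{s/2}})$, and
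\begin{equation}\label{ap}
\|u\|^*_{k,\alpha;s/2}\le C\Big(\|u\|_{L^\infty(\V_s)}+s^2\|f\|^*_{k-2,\alpha;s}+\|\phi\|^*_{k,\alpha;s}\Big).
\end{equation}
The constant $C$ depends only on $\G,\lambda,k,\alpha$, on a bound for $\|a_{ij}\|^*_{k-2,\alpha;s}$, and on $\Om$ through the number $\sigma$ of Lemma \ref{chart} below.
\end{theorem}

\begin{remark}
Inequality \eqref{ap} contains the estimate in \cite[Theorem 1.1]{BGM2}, where the seminorms of $X^Iu$ and $X^I\phi$, $|I|=k$, are to be read in $\Gamma^{0,\alpha}$. The same constant serves for all smaller values of $s$. Our proof gives slightly more than is stated: the local defining functions of $\Om$ need only belong to the intrinsic class $\Gamma^{k,\alpha}$.
\end{remark}

We keep the general framework of \cite{BGM2}. It consists of a barrier, Caffarelli's compactness method \cite{Ca}, the interior estimates, and the idea, taken there from De Silva and Savin \cite{DS}, of approximating $u$ by products $\rho P$ of a defining function and a polynomial. A related use of compactness at curved Euclidean boundaries is found in \cite{LZ}. Within this framework we make three changes.

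The main one concerns the iteration. In \cite{BGM2} the polynomial is corrected at every scale, so that $\Ls(\rho P)$ and $f$ agree to order $k-2$ at the boundary point. This requires expanding the horizontal Laplacian in coordinates and solving triangular systems for the coefficients of $P$. We impose no such constraint, and instead count $\Ls(u-\rho P)$ as part of the error. At scale $r$ the coefficients of $P$ change by $O(r^\alpha)$. This costs a factor $1+Cr^\alpha$ in the induction, and the product of these factors converges. No linear system has to be solved.

Secondly, we let the ratio of consecutive scales vary, so that only qualitative smoothness is needed for the limiting problem in a half-space. We deduce it from the barrier, in place of the theorem of Kohn and Nirenberg and the higher order reflection used in \cite{BGM2}. The argument follows the classical order, tangential derivatives first and normal ones from the equation, see \cite{GT}. The tangential derivatives are right-invariant, a device used in the interior by Bramanti and Brandolini \cite{BB}.

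Thirdly, we do not compare Taylor polynomials at different boundary points. One elementary lemma, of the type studied by Gehring and Martio \cite{GM}, converts H\"older bounds on interior balls into bounds up to the boundary. It also provides the Taylor expansion of data that are defined only in $\Om$.

Sections \ref{S:prel} and \ref{S:back} fix the notation and list the known facts that we use. Section \ref{S:main} contains the whole proof.

\section{Preliminaries on Carnot groups}\label{S:prel}

The material in this section is standard, see \cite[Chapter 1]{FS} or \cite{BLU}.

\begin{definition}
A \emph{Carnot group} of step $\kappa$ is a connected, simply connected Lie group $\G$ with Lie algebra $\g=\g_1\oplus\dots\oplus\g_\kappa$, where $[\g_1,\g_j]=\g_{j+1}$ for $j<\kappa$, and $[\g_1,\g_\kappa]=\{0\}$.
\end{definition}

We write $e$ for the identity, and fix a scalar product on $\g$ for which the layers are orthogonal. The map $\exp:\g\to\G$ is a diffeomorphism, and its inverse $\log$ gives the logarithmic coordinates. The dilation $\delta_r$ is the automorphism of $\G$ that multiplies the coordinates in $\g_j$ by $r^j$. The gauge ball $\Bg(p,s)$ consists of the points $p\exp(\xi_1+\dots+\xi_\kappa)$, $\xi_j\in\g_j$, with $\sum_j\|\xi_j\|^{2\kappa!/j}<s^{2\kappa!}$.

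An orthonormal basis $e_1,\dots,e_m$ of $\g_1$ determines the left-invariant vector fields
\[
X_ig(p)=\frac d{dt}g(p\exp te_i)\Big|_{t=0}.
\]
We set $\nabla_Hg=(X_1g,\dots,X_mg)$, and for $I=(i_1,\dots,i_j)$ we set $X^I=X_{i_1}\cdots X_{i_j}$ and $|I|=j$. Since $\g_1$ generates $\g$, every smooth vector field is a combination, with smooth coefficients, of the $X^I$ with $|I|\le\kappa$.

It is convenient to work with the Carnot--Carath\'eodory distance $d$, which is a true metric and is equivalent to the gauge pseudodistance. It is left-invariant and homogeneous of degree one, and on bounded sets it dominates a multiple of the Euclidean distance. We denote its open balls by $B(p,r)$, and put $B_r=B(e,r)$ and $|p|=d(p,e)$. If $\nu\in\g_1$ is a unit vector, then $d(p,p\exp t\nu)=|t|$. For any $\nu\in\g_1$, the function $\ell(p)=\langle\nu,\log p\rangle$ is a homomorphism from $\G$ to $\R$, and $\nabla_H\ell\equiv\nu$.

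Finally, $\Pol_j$ is the space of polynomials in the logarithmic coordinates of weighted degree at most $j$, where the coordinates in $\g_i$ have weight $i$. It is invariant under translations, and each $X_i$ lowers the weighted degree of a homogeneous polynomial by one. We let $\|P\|$ be the sum of the absolute values of the coefficients of $P$.

\section{Further background material}\label{S:back}

\subsection{H\"older classes and interior estimates}

For an open set $U\subset\G$, let $\Gamma^j(U)$ be the space of functions $g$ such that $X^Ig$ exists and is continuous in $U$ for $|I|\le j$. In particular, the equation in \eqref{dp} holds pointwise. For $0<\beta\le1$ we set
\[
[g]_{\beta;U}=\sup_{p\ne p'\in U}\frac{|g(p)-g(p')|}{d(p,p')^\beta},
\]
and then
\[
[g]_{j,\alpha;U}=\sum_{|I|=j}[X^Ig]_{\alpha;U},\qquad
\|g\|_{j,\alpha;U}=\sum_{|I|\le j}\sup_U|X^Ig|+[g]_{j,\alpha;U}.
\]
The Folland--Stein class $\Gamma^{j,\alpha}(U)$ consists of the $g\in\Gamma^j(U)$ with finite norm. We write $\Gamma^{j,\alpha}(\overline U)$ when, in addition, the $X^Ig$ extend continuously to $\overline U$.

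We need three facts from calculus, see \cite[Chapter 1]{FS} and \cite[Chapter 20]{BLU}. They pass from smooth functions to $\Gamma^j$ by group mollification. First, if $g\in\Gamma^1(B(p,r))$ and $p'\in B(p,r)$, then
\begin{equation}\label{mv}
|g(p')-g(p)|\le d(p,p')\sup_{B(p,r)}|\nabla_Hg|.
\end{equation}
Second, a function $g\in\Gamma^j(U)$ has a Taylor polynomial at each $p\in U$, that is, a $T\in\Pol_j$ with $X^IT(p)=X^Ig(p)$ for $|I|\le j$. Third, $\Ls g(p)\le0$ at a local maximum $p$ of $g\in\Gamma^2(U)$. Indeed, for $\xi\in\g_1$ the number $\sum\xi_i\xi_jX_iX_jg(p)$ is the second derivative of $g(p\exp t\xi)$ at $t=0$.

We also use the interior Schauder theorem of \cite{Xu,CH}, in its scale invariant form; see also \cite{GL,BF}. It is quoted in \cite{BGM2} as well.

\begin{theorem}\label{int}
Let $j\ge2$, $0<r\le1$, $B=B(p,r)$ and $B'=B(p,r/2)$. Assume \eqref{ell} and $\|a_{il}\|_{j-2,\alpha;B}\le\Lambda$ for all $i,l$. If $w\in\Gamma^2(B)$ is bounded and $\Ls w\in\Gamma^{j-2,\alpha}(B)$, then $w\in\Gamma^{j,\alpha}(B')$, and
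\begin{multline*}
\sum_{|I|\le j}r^{|I|}\sup_{B'}|X^Iw|+r^{j+\alpha}[w]_{j,\alpha;B'}\\
\le C\Big(\sup_B|w|+\sum_{|I|\le j-2}r^{2+|I|}\sup_B|X^I\Ls w|+r^{j+\alpha}[\Ls w]_{j-2,\alpha;B}\Big),
\end{multline*}
where $C=C(\G,\lambda,\Lambda,j,\alpha)$.
\end{theorem}

\subsection{The non-characteristic boundary}

The hypothesis on $\Scr_s$ means that each of its points has a neighbourhood in which $\Om=\{\varphi>0\}$ and $\pa\Om=\{\varphi=0\}$, where $\varphi\in C^{k,\alpha}$ and $\nabla_H\varphi\ne0$. Locally $C^{k,\alpha}\subset\Gamma^{k,\alpha}$, and only the latter regularity will be used. We normalise this situation as follows.

\begin{definition}
A function $\rho\in\Gamma^{k,\alpha}(B_1)$ is \emph{admissible} if, for some unit vector $\nu\in\g_1$,
\begin{equation}\label{adm}
\rho(e)=0,\qquad\sum_{i=1}^m\|X_i\rho-\nu_i\|_{k-1,\alpha;B_1}\le\frac12.
\end{equation}
We then write $\Om_r=B_r\cap\{\rho>0\}$ and $\Sigma_r=B_r\cap\{\rho=0\}$. The pair $(\A,\rho)$ is \emph{admissible} if, moreover, \eqref{ell} holds in $\Om_1$ and $\|a_{ij}\|_{k-2,\alpha;\Om_1}\le\Lambda$ for all $i,j$.
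\end{definition}

If $z\in\Sigma_1$ and $0<r\le1-|z|$, the pair
\[
\A(z\delta_r\,\cdot),\qquad r^{-1}\rho(z\delta_r\,\cdot)
\]
is again admissible, with the same $\nu$. We call it the \emph{rescaling at $(z,r)$}. From \eqref{mv} and $|\nabla_H\rho-\nu|\le1/2$ we obtain
\begin{equation}\label{ball}
\rho(p)\le\tfrac32|p|\quad\text{and}\quad B(p,\rho(p)/2)\subset\Om_{2|p|}\qquad\text{for }p\in\Om_{1/2},
\end{equation}
and
\begin{equation}\label{line}
\frac d{dt}\rho(p\exp t\nu)\ge\frac12\qquad\text{whenever }p\exp t\nu\in B_1.
\end{equation}

\begin{lemma}\label{chart}
Under the hypotheses of Theorem \ref{main}, there is $\sigma\in(0,1)$ such that:
\begin{itemize}
\item[(i)] the $\sigma s$-neighbourhoods of $\overline\Bg(p_0,s/2)$ and $\overline\Bg(p_0,3s/4)$ lie in $\Bg(p_0,3s/4)$ and $\Bg(p_0,s)$, respectively;
\item[(ii)] for every $z\in\Scr_{3s/4}$ there is an admissible $\rho$ such that $p\mapsto z\delta_{\sigma s}p$ maps $\Om_1$ onto $\Om\cap B(z,\sigma s)$, and $\Sigma_1$ onto $\pa\Om\cap B(z,\sigma s)$.
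\end{itemize}
The same $\sigma$ works for all smaller $s$.
\end{lemma}

\begin{proof}
By homogeneity, (i) holds for all $\sigma$ below a constant depending on $\G$. For (ii), take a local defining function $\varphi$, and let
\[
\rho(p)=\frac{\varphi(z\delta_rp)}{r|\nabla_H\varphi(z)|},\qquad\nu=\frac{\nabla_H\varphi(z)}{|\nabla_H\varphi(z)|}.
\]
The sum in \eqref{adm} is $O(r)$ as $r\to0$, locally uniformly in $z\in\Scr_s$. Since $\overline{\Scr_{3s/4}}$ is a compact subset of $\Scr_s$, one value $r=\sigma s$ serves for all $z$. The last assertion follows by rescaling.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:main}

Until the final covering argument we work with an admissible pair $(\A,\rho)$. A constant is \emph{universal} if it depends only on $\G,\lambda,\Lambda,k,\alpha$. Unless stated otherwise, $C$ denotes such a constant. We let $\Z$ be the space of bounded functions $w\in\Gamma^2(\Om_1)\cap C(\Om_1\cup\Sigma_1)$ that vanish on $\Sigma_1$. Our first tool is the usual barrier estimate.

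\begin{proposition}\label{bar}
If $w\in\Z$, $p\in\Om_1$ and $0<r\le1-|p|$, then
\[
|w(p)|\le C\,\frac{\rho(p)}r\,\sup_{\Om_1\cap B(p,r)}\big(|w|+r^2|\Ls w|\big),\qquad C=C(\G,\lambda).
\]
\end{proposition}

\begin{proof}
Translating, dilating, and dividing $\rho$ by $r$, we may take $p=e$ and $r=1$. Now $\rho(e)>0$, but we still have $|\nabla_H\rho|\ge1/2$ and $|X_iX_j\rho|\le1/2$. We may also assume that $|w|,|\Ls w|\le1$.

Fix a smooth $\eta\ge0$ with $\eta(e)=0$ and $|\nabla_H\eta|\le1/4$, which equals a constant $\eta_0>0$ outside $B_{1/2}$. If $\rho(e)\ge\eta_0$, there is nothing to prove. Otherwise, let $\psi=\rho+\eta$ and $U=B_1\cap\{\rho>0,\ \psi<\eta_0\}$, so that $e\in U\subset B_{1/2}$. The function $b=1-(1+\psi)^{-\mu}$ satisfies
\[
\Ls b=\mu(1+\psi)^{-\mu-2}\Big((1+\psi)\Ls\psi-(\mu+1)\langle\A\nabla_H\psi,\nabla_H\psi\rangle\Big).
\]
Since $|\nabla_H\psi|\ge1/4$ and $|\Ls\psi|\le C$, we can fix first $\mu$ and then $K$ so large that $K\Ls b\le-2$ in $U$, and $Kb\ge1$ where $\psi=\eta_0$. Then $\Ls(\pm w-Kb)>0$, so $\pm w-Kb$ has no local maximum in $U$. On $\pa U$ either $\rho=0$ or $\psi=\eta_0$, and in both cases $|w|\le Kb$. Hence $|w(e)|\le Kb(e)\le K\mu\rho(e)$.
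\end{proof}

Together with Theorem \ref{int}, the barrier already yields smoothness for the model problem.

\begin{proposition}\label{flat}
Let $\Ls_0$ be as in \eqref{ell}, with a constant matrix $\A_0$. Let $\ell(p)=\langle\nu_0,\log p\rangle$ with $\nu_0\in\g_1\setminus\{0\}$, and put $B_R^+=B_R\cap\{\ell>0\}$. Suppose that $v\in\Gamma^2(B_R^+)$, that $v/\ell$ is bounded, and that $\Ls_0v=F\in\Pol_{k-2}$. Then there is $Q\in\Pol_{k-1}$ such that
\[
\Ls_0(\ell Q)=F,\qquad \sup_{B_\theta^+}|v-\ell Q|=O(\theta^{k+1})\quad\text{as }\theta\to0.
\]
\end{proposition}

\begin{proof}
We may assume $|\nu_0|=1$, so that Proposition \ref{bar} applies with $\rho=\ell$. Let $\mathscr H$ be the set of functions $v$ such that, in some half-ball $B_R^+$, $v$ is of class $\Gamma^2$, $v/\ell$ is bounded, and $\Ls_0v$ is a polynomial. By Theorem \ref{int}, such a function is smooth in $B_R^+$.

\emph{Tangential derivatives.} Let $\mathfrak n$ be the orthogonal complement of $\nu_0$ in $\g$. For $\xi\in\mathfrak n$ consider the right-invariant field $Yv(p)=\frac d{dt}v(\exp(t\xi)p)|_{t=0}$. Its flow preserves $\ell$ and commutes with $\Ls_0$. We claim that
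\begin{equation}\label{claim}
v\in\mathscr H\quad\Longrightarrow\quad Yv\in\mathscr H.
\end{equation}
Since dilations preserve $\mathfrak n$, we may assume $R=4$. In what follows $C$ may depend on $v$ and $\xi$, but not on $t$. For $p\in B_2^+$, Theorem \ref{int} in $B(p,\ell(p)/2)$ gives $|X^Iv(p)|\le C\ell(p)^{-\kappa}$ for $|I|\le\kappa$. Hence $|Yv|\le C\ell^{-\kappa}$ in $B_2^+$. For small $t>0$, the difference quotient
\[
w(p)=\frac{v(\exp(t\xi)p)-v(p)}t
\]
therefore satisfies
\begin{equation}\label{rough}
|w|\le C\ell^{-\kappa},\qquad|\Ls_0w|\le C\qquad\text{in }B_1^+.
\end{equation}
It is continuous on the closure of $B_1^+$ and vanishes where $\ell=0$.

Put $D(p)=1-|p|$ and $M=\sup_{B_1^+}D^\kappa|w|$. If $M>0$, the supremum is attained at some $p\in B_1^+$. Let $\tau=\ell(p)/D(p)$. In $B_1^+\cap B(p,D(p)/2)$ we have $|w|\le2^\kappa D(p)^{-\kappa}M$. Thus Proposition \ref{bar} and \eqref{rough} give, respectively,
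\[
M\le C\tau(M+1),\qquad M\le C\tau^{-\kappa}.
\]
Eliminating $\tau$, we find $M^{\kappa+1}\le C(M+1)^\kappa$, and so $M\le C$. In particular $|w|\le C$ in $B_{3/4}^+$, and Proposition \ref{bar} improves this to $|w|\le C\ell$ in $B_{1/2}^+$. Letting $t\to0$, we obtain $|Yv|\le C\ell$ there. Since $\Ls_0Yv=Y\Ls_0v$ is a polynomial, \eqref{claim} follows.

\emph{Normal derivatives.} Choose an orthogonal matrix $O$ such that $O\A_0^{1/2}\nu_0$ is a positive multiple of $e_m$, and let $Z_i=\sum_j(O\A_0^{1/2})_{ij}X_j$. Then $\Ls_0=\sum_iZ_i^2$, $Z_i\ell=0$ for $i<m$, and $Z_m\ell>0$. Let $\zeta\in\g_1$ be the value of $Z_m$ at $e$, and use near $e$ the coordinates
\[
\mathfrak n\times\R\ni(y,t)\longmapsto\exp(y)\exp(t\zeta).
\]
In these coordinates $\ell$ is a positive multiple of $t$, $Z_m=\pa_t$, and the other $Z_i$ have no $\pa_t$ component. The equation reads
\begin{equation}\label{normal}
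\pa_t^2v=F-\sum_{i<m}Z_i^2v.
\end{equation}
The fields $Y$ associated with a basis of $\mathfrak n$ form a frame for the level sets of $\ell$. By repeated use of \eqref{claim}, each derivative $\pa_y^\beta v$ is therefore bounded in some half-ball. By \eqref{normal} the same is true of $\pa_t^2\pa_y^\beta v$, and then of $\pa_t\pa_y^\beta v$, by integration in $t$ from a small positive level. Differentiating \eqref{normal}, we find by induction on $i$ that each $\pa_t^i\pa_y^\beta v$ is bounded in some half-ball. Hence, near $e$, $v$ is of class $C^{k+1}$ up to $\{\ell=0\}$.

\emph{Expansion.} Let $T$ be the Euclidean Taylor polynomial of order $k$ of $v$ at $e$, in logarithmic coordinates. It vanishes on the hyperplane $\{\ell=0\}$, so $T=\ell Q+T'$, where $Q\in\Pol_{k-1}$ and all monomials of $T'$ have weighted degree at least $k+1$. The Euclidean derivatives of $v-T$ of order $i\le2$ are $O(|p|^{k+1-i})$. Therefore, as $p\to e$ in $\{\ell>0\}$,
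\[
v-\ell Q=O(|p|^{k+1}),\qquad F-\Ls_0(\ell Q)=\Ls_0(v-T)+\Ls_0T'=O(|p|^{k-1}).
\]
Since $F-\Ls_0(\ell Q)\in\Pol_{k-2}$, and the open set $\{\ell>0\}$ is invariant under dilations, this polynomial is zero.
\end{proof}

Our second tool carries H\"older bounds from interior balls to the boundary.

\begin{lemma}\label{chain}
There is $c_0=c_0(\G)\in(0,1/2)$ with the following property. Let $0<\beta\le1$, $0<R\le1/2$ and $g\in C(\Om_1)$. If
\[
|g(p)-g(p')|\le Md(p,p')^\beta\qquad\text{for all }p\in\Om_R,\ p'\in B(p,\rho(p)/4),
\]
then $[g]_{\beta;\Om_{c_0R}}\le C(\G,\beta)M$.
\end{lemma}

\begin{proof}
For $p\in\Om_{R/2}$ and $0<t\le R/2$, put $p_t=p\exp t\nu$. By \eqref{line}, $p_t\in\Om_R$ and $\rho(p_t)>t/2$. The hypothesis thus applies to $p_t$ and any point within distance $t/8$ of it, for instance $p_{7t/8}$. Summing over the heights $(7/8)^nt$, we obtain
\begin{equation}\label{lift}
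|g(p)-g(p_t)|\le CMt^\beta.
\end{equation}
By continuity, we can fix $c_0$ so that $|\exp(-\nu)\,z\exp\nu|\le1/8$ for all $|z|\le4c_0$ and all unit vectors $\nu\in\g_1$. Given distinct $p,p'\in\Om_{c_0R}$, let $t=d(p,p')/(4c_0)\le R/2$. Then
\[
d(p_t,p'_t)=t\,\big|\exp(-\nu)\,\delta_{1/t}(p^{-1}p')\exp\nu\big|\le t/8,
\]
so that $|g(p_t)-g(p'_t)|\le Mt^\beta$. It remains to add \eqref{lift} for $p$ and for $p'$.
\end{proof}

\begin{corollary}\label{taylor}
Let $c=(c_0/2)^k$ and $0\le j\le k$. If $g\in\Gamma^j(\Om_1)$ and $N=\sup_{\Om_1}|g|+[g]_{j,\alpha;\Om_1}<\infty$, then there is $T\in\Pol_j$ such that
\begin{equation}\label{tay}
\sum_{|I|\le j}\|X^I(g-T)\|_{0,\alpha;\Om_c}\le C[g]_{j,\alpha;\Om_1},\qquad\|T\|\le CN.
\end{equation}
In particular,
\begin{equation}\label{interp}
\sum_{|I|\le j}\|X^Ig\|_{0,\alpha;\Om_c}\le CN.
\end{equation}
Here $C=C(\G,k,\alpha)$.
\end{corollary}

\begin{proof}
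By \eqref{mv}, \eqref{ball} and Lemma \ref{chain} with $\beta=1$, every $h\in\Gamma^1(\Om_1)$ satisfies
\begin{equation}\label{lip}
[h]_{1;\Om_{c_0R/2}}\le C\sup_{\Om_R}|\nabla_Hh|,\qquad0<R\le1.
\end{equation}
Let $T$ be the Taylor polynomial of $g$ at some point of $\Om_c$, so that all the functions $X^I(g-T)$, $|I|\le j$, vanish at that point. If $|I|=j$, then $X^IT$ is constant, and hence $\|X^I(g-T)\|_{0,\alpha;\Om_1}\le3[g]_{j,\alpha;\Om_1}$. Applying \eqref{lip} successively for $|I|=j-1,\dots,0$ gives the first inequality in \eqref{tay}. It follows that $|T|\le CN$ in $\Om_c$. By \eqref{ball} and \eqref{line}, this set contains the ball $B(\exp(c\nu/2),c/8)$. The equivalence of norms on $\Pol_j$ now gives $\|T\|\le CN$.
\end{proof}

From now on $c$ denotes the constant in Corollary \ref{taylor}. Let $\phi\in\Gamma^{k,\alpha}(\Om_1)$ and $P\in\Pol_{k-1}$. Applying \eqref{interp} to $a_{ij}$, $\rho$ and $\phi$, and using the Leibniz rule, we obtain
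\begin{equation}\label{prod}
\|\Ls\phi\|_{k-2,\alpha;\Om_c}\le C\|\phi\|_{k,\alpha;\Om_1},\qquad
[\rho P]_{k,\alpha;\Om_c}+[\Ls(\rho P)]_{k-2,\alpha;\Om_c}\le C_0\|P\|,
\end{equation}
with $C_0$ universal.

\subsection{Proof of Theorem \ref{main}}

We proceed in three steps:
\begin{itemize}
\item[1.] approximation at one scale, by compactness;
\item[2.] approximation at all scales, by iteration;
\item[3.] H\"older continuity of the derivatives of order $k$.
\end{itemize}
For $w\in\Z$ with $\Ls w\in\Gamma^{k-2}(\Om_1)$, we measure the error at scale $r$ by
\[
E(w,r)=r^{-k-\alpha}\Big(\sup_{\Om_r}|w|+\sum_{|I|\le k-2}r^{2+|I|}\sup_{\Om_r}|X^I\Ls w|\Big).
\]

\medskip
\noindent\textbf{Step 1:} We show that a bound for $E$ passes to a smaller scale, after subtraction of a small multiple of $\rho$.

\begin{lemma}[Compactness Lemma]\label{comp}
There is a universal $\ve\in(0,c)$ with the following property. If $0<r\le\ve$ and
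\[
E(w,r)\le1,\qquad[\Ls w]_{k-2,\alpha;\Om_r}\le\ve,
\]
then there are $\theta\in[\ve,1/2]$ and $P\in\Pol_{k-1}$ such that
\[
E(w-\rho P,\theta r)\le1,\qquad\|P\|\le r^\alpha/\ve.
\]
\end{lemma}

\begin{proof}
Suppose not. Then for each $n>1/c$ the statement with $\ve=1/n$ fails for some admissible pair, some radius $r_n\le1/n$ and some function $w_n$. Let $(\A_n,\rho_n)$ be the rescaling of this pair at $(e,r_n)$, and let $\Ls_n$, $\Om^n_r$ and $E_n$ be the associated objects. The functions $v_n=r_n^{-k-\alpha}w_n\circ\delta_{r_n}$ satisfy
\begin{equation}\label{vn}
E_n(v_n,1)\le1,\qquad[\Ls_nv_n]_{k-2,\alpha;\Om_1^n}\le1/n.
\end{equation}

We first pass to the limit in the data. By \eqref{interp}, the oscillation of $\A_n$ in $\Om_1^n$ is $O(r_n^\alpha)$. Moreover, $X^I\A_n=O(r_n)$ for $1\le|I|\le k-2$, and $X^J\rho_n=O(r_n)$ for $2\le|J|\le k$. We also apply \eqref{tay} to $\Ls_nv_n$, with $j=k-2$. Along a subsequence we thus find a constant matrix $\A_0$ as in \eqref{ell}, a function $\ell=\langle\nu_0,\log(\cdot)\rangle$ with $\nu_0=\lim\nabla_H\rho_n(e)\ne0$, and a polynomial $F\in\Pol_{k-2}$, such that
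\begin{equation}\label{conv}
\sup_{\Om_1^n}|X^I(\A_n-\A_0)|+\sup_{B_1}|X^J(\rho_n-\ell)|+\sup_{\Om_c^n}|X^I(\Ls_nv_n-F)|\longrightarrow0
\end{equation}
for $|I|\le k-2$ and $|J|\le k$.

Every compact subset of $B_1^+=B_1\cap\{\ell>0\}$ lies in $\Om_1^n$ for large $n$. By \eqref{vn}, Theorem \ref{int} and the Arzel\`a--Ascoli theorem, a further subsequence of $v_n$ converges to some $v\in\Gamma^2(B_1^+)$, locally uniformly together with the horizontal derivatives of order at most two. By \eqref{conv}, $\Ls_0v=F$ in $B_c^+$. Proposition \ref{bar} gives
\begin{equation}\label{lin}
|v_n|\le C\rho_n\qquad\text{in }\Om^n_{1/2},
\end{equation}
and hence $|v|\le C\ell$ in $B_c^+$. Let $Q$ be the polynomial provided by Proposition \ref{flat}. Since $\alpha<1$, we can fix $\theta\in(0,c)$ so that
\[
|v-\ell Q|\le\tfrac12\theta^{k+\alpha}\qquad\text{in }B_\theta^+.
\]

We now estimate $E_n(v_n-\rho_nQ,\theta)$. Let $\tau>0$. On $B_\theta\cap\{\ell\ge\tau\}$ the functions $v_n-\rho_nQ$ converge uniformly to $v-\ell Q$. On $\Om_\theta^n\cap\{\ell<\tau\}$ they are bounded by $C(1+\|Q\|)\tau+o(1)$, because of \eqref{lin}. As $\tau$ is arbitrary,
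\[
\limsup_{n\to\infty}\ \sup_{\Om^n_\theta}|v_n-\rho_nQ|\le\tfrac12\theta^{k+\alpha}.
\]
Next, since $\Ls_0(\ell Q)=F$, we have
\[
\Ls_n(v_n-\rho_nQ)=(\Ls_nv_n-F)+\big(\Ls_0(\ell Q)-\Ls_n(\rho_nQ)\big).
\]
By \eqref{conv}, this function and its horizontal derivatives of order at most $k-2$ tend to zero uniformly in $\Om_\theta^n$. Thus $E_n(v_n-\rho_nQ,\theta)\le1$ for large $n$.

In the original variables this says that $E(w_n-\rho P,\theta r_n)\le1$, where $P=r_n^{k-1+\alpha}Q\circ\delta_{1/r_n}$. Since $Q\in\Pol_{k-1}$, we have $\|P\|\le r_n^\alpha\|Q\|$. This is a contradiction once $n\ge\max\{1/\theta,\|Q\|\}$.
\end{proof}

\noindent\textbf{Step 2:} In this step, and at the beginning of the next, we assume that
\begin{equation}\label{norm}
u\in\Z,\qquad\sup_{\Om_1}|u|+\|\Ls u\|_{k-2,\alpha;\Om_1}\le1.
\end{equation}

\begin{lemma}\label{iter}
For every $0<r\le\ve$ there is $P\in\Pol_{k-1}$ such that $\|P\|+E(u-\rho P,r)\le C$.
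\end{lemma}

\begin{proof}
We construct radii $r_n$, polynomials $P_n\in\Pol_{k-1}$ and numbers $M_n$ such that
\begin{equation}\label{ind}
E(u-\rho P_n,r_n)\le M_n,\qquad[\Ls(u-\rho P_n)]_{k-2,\alpha;\Om_c}\le\ve M_n.
\end{equation}
By \eqref{norm} we can start with $r_0=\ve$, $P_0=0$ and $M_0=\ve^{-k-\alpha}$. Given \eqref{ind}, apply Lemma \ref{comp} to $(u-\rho P_n)/M_n$. This yields $r_{n+1}\in[\ve r_n,r_n/2]$ and $P_{n+1}$ with
\[
E(u-\rho P_{n+1},r_{n+1})\le M_n,\qquad\|P_{n+1}-P_n\|\le M_nr_n^\alpha/\ve.
\]
In view of \eqref{prod}, both inequalities in \eqref{ind} then hold for $n+1$ if we set
\[
M_{n+1}=\big(1+C_0\ve^{-2}r_n^\alpha\big)M_n.
\]
Since $r_n\le2^{-n}$, the product of these factors converges. Hence $M_n\le C$, and consequently $\|P_n\|\le C$. For $r_{n+1}<r\le r_n$ we take $P=P_n$, and note that $E(u-\rho P_n,r)\le\ve^{-k-\alpha}M_n$.
\end{proof}

\noindent\textbf{Step 3:} By Theorem \ref{int}, $u\in\Gamma^k(\Om_1)$. We claim that, with $R=\ve/12$,
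\begin{equation}\label{whit}
[u]_{k,\alpha;B(p,\rho(p)/4)}\le C
\end{equation}
for every $p\in\Om_R$.

We first prove \eqref{whit} for the points $p=\exp t\nu$ with $0<t\le\ve/2$. By \eqref{ball} and \eqref{line}, $t/2\le\rho(p)\le3t/2$ and $B(p,\rho(p)/2)\subset\Om_{2t}$. Take $P$ from Lemma \ref{iter} with $r=2t$, and apply Theorem \ref{int} to $u-\rho P$ in this ball. Using also \eqref{prod} and \eqref{norm}, we find
\[
[u]_{k,\alpha;B(p,\rho(p)/4)}\le C\Big(E(u-\rho P,2t)+[\Ls(u-\rho P)]_{k-2,\alpha;\Om_c}\Big)+[\rho P]_{k,\alpha;\Om_c}\le C.
\]
By \eqref{line} and \eqref{ball}, an arbitrary $p\in\Om_R$ has the form $z\exp t\nu$, with $z\in\Sigma_{1/2}$ and $0<t\le2\rho(p)\le\ve/4$. The rescaling at $(z,1/2)$ preserves \eqref{norm} and turns $p$ into $\exp(2t\nu)$. This proves the claim.

By \eqref{whit} and Lemma \ref{chain} with $\beta=\alpha$, we have $[u]_{k,\alpha;\Om_{c_0R}}\le C$. After rescaling at $(e,c_0R)$, inequality \eqref{interp} bounds $\|X^Iu\|_{0,\alpha;\Om_{cc_0R}}$ for all $|I|\le k$.

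We now drop \eqref{norm}, and let $u=\phi$ on $\Sigma_1$. We rescale at $(e,c)$ and apply what we have proved to a multiple of $u-\phi$, estimating $\Ls\phi$ by \eqref{prod} and $\phi$ by \eqref{interp}. With the universal constant $c_1=c^2c_0R$, the result is
\begin{equation}\label{local}
\sum_{|I|\le k}\|X^Iu\|_{0,\alpha;\Om_{c_1}}\le C\Big(\sup_{\Om_1}|u|+\|\Ls u\|_{k-2,\alpha;\Om_1}+\|\phi\|_{k,\alpha;\Om_1}\Big).
\end{equation}

Finally, consider the situation of Theorem \ref{main}. After a translation and a dilation we have $p_0=e$ and $s=1$, and we let $\Lambda$ be a bound for the norms $\|a_{ij}\|_{k-2,\alpha;\V_1}$. Denote by $N$ the expression in parentheses in \eqref{ap}. Take $\sigma$ from Lemma \ref{chart}, allow $C$ to depend on it, and put $r=c_1\sigma/2$.

Let $p\in\V_{1/2}$. If $B(p,r)$ contains a point $z\in\pa\Om$, then $z\in\Scr_{3/4}$ and $B(p,r)\subset B(z,c_1\sigma)$, and we apply \eqref{local} to $u(z\delta_\sigma\,\cdot)$. Otherwise $B(p,r)\subset\V_1$, and we apply Theorem \ref{int}. In both cases
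\[
\|u\|_{k,\alpha;\Om\cap B(p,r/2)}\le CN.
\]
This bounds the derivatives $X^Iu$, $|I|\le k$, in $\V_{1/2}$, and also the H\"older quotients of those of order $k$ for points at distance less than $r/2$. For the remaining pairs of points, the quotients are controlled by the supremum bounds. Hence \eqref{ap} holds. By \eqref{local}, these derivatives extend continuously to $\overline{\V_{1/2}}$, and Theorem \ref{main} is proved. \qed

\begin{remark}
The constant in \eqref{ap} depends on the coefficients only through $\lambda$ and the top order seminorms $s^{k-2+\alpha}[a_{ij}]_{k-2,\alpha;\V_s}$. Indeed, \eqref{interp} bounds the lower order terms near the boundary, and the same proof, with \eqref{mv} in place of \eqref{lip}, bounds them in interior balls. It then suffices to use smaller balls in the covering above.
\end{remark}

\end{document}
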